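\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Pf}{\mathcal P_f}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\pa}{\partial}

\title{Wulff shapes in liquid drop models with anisotropic repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choksi, Neumayer and Topaloglu proved that, under isotropic Riesz repulsion, the Wulff shape of a smooth elliptic surface tension is a critical liquid drop only if it is a ball. We extend their theorem to anisotropic repulsion. For the Coulomb kernel in $\R^3$ defined by the norm of a symmetric Wulff shape, we prove that this Wulff shape is critical if and only if it is an ellipsoid. This answers their question in the physical case. The same holds in the plane for exponents $\alpha\le1$. In every dimension and for every exponent, we prove a quantitative rigidity theorem for nearly isotropic kernels, which contains the original theorem. We also show that a smooth, uniformly convex Wulff shape other than an ellipsoid is critical for at most finitely many exponents.
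\end{abstract}

\maketitle

\section{Introduction}

In Gamow's liquid drop model, the shape of a nucleus results from the competition between surface tension and Coulomb repulsion. Choksi, Neumayer and Topaloglu \cite{CNT} introduced versions of the model in which these forces depend on direction. Let $n\ge2$ and $\alpha\in(0,n)$. Let $f$ be a \emph{surface tension}, that is, a convex, positively one-homogeneous function on $\R^n$ that is positive away from the origin, and let $g$ be a norm. We consider
\begin{equation}\label{eq:drop}
\inf\big\{\Pf(E)+\V_g(E)\ \big|\ |E|=m\big\},
\end{equation}
where
\[
\Pf(E)=\int_{\pa^*E}f(\nu_E)\,d\mathcal H^{n-1},\qquad
\V_g(E)=\int_E\int_E\frac{dx\,dy}{g(x-y)^\alpha}.
\]
The first term is minimized by the \emph{Wulff shape} $K=\{f_*\le1\}$, where $f_*(x)=\sup\{x\cdot\nu \mid f(\nu)\le1\}$. We call $f$ \emph{smooth elliptic} if it is $C^\infty$ away from the origin and $\nabla^2f(\nu)$ is positive definite on $\nu^\perp$.

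When $g$ is the Euclidean norm, the following is known.
\begin{enumerate}[({I}1)]
\item If $f$ is Euclidean, balls are the only minimizers for small $m$ \cite{KM,FFMMM}. For $n=3$ and $\alpha=1$, the exact range of masses was recently found in \cite{CG}.
\item If $f$ is smooth elliptic and $K$ is not a ball, then $K$ is never a critical point, and no proper dilation of a minimizer of small mass is critical. This is the main theorem of \cite{CNT}. Its restrictions on $\alpha$ were removed by \cite{GPSY}. See \cite{MT} for the distance between minimizers and $K$.
\item Sufficiently symmetric polytopes do minimize for small $m$; see \cite[Theorem 1.2]{CNT} and \cite{BCT}.
\end{enumerate}

The purpose of this article is to extend (I2) to anisotropic $g$. For smooth elliptic $f$, the Wulff shape is critical for \eqref{eq:drop} exactly when
\begin{equation}\label{eq:const}
v_K^g(x):=\int_K\frac{dy}{g(x-y)^\alpha}\quad\text{is constant on }\pa K
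\end{equation}
(Lemma~\ref{lem:crit}). For Euclidean $g$, this condition characterizes balls \cite{Fraenkel,Reichel,LuZhu,CNT,GPSY}. The proofs in these works use moving planes or Steiner symmetrization, and so rely on the invariance of the kernel under all reflections. A general norm has no reflection symmetry, and the Riesz rearrangement inequality fails for the corresponding convex symmetrization \cite{VS}. We treat two classes of kernels.

\subsection{Class I: The repulsion is given by the surface tension}
The choice $g=f_*$ is singled out in \cite[Remark 1.6]{CNT}. If $f(\nu)=|A\nu|$, a linear change of variables gives back the isotropic model. For other $f$, it is left open there whether the Wulff shape minimizes for small mass, and even whether it is critical. Our main result settles this in Gamow's case.

\begin{theorem}\label{thm:main}
Let $n=3$ and $\alpha=1$, or let $n=2$ and $\alpha\in(0,1]$. Let $f$ be an even, smooth elliptic surface tension and let $g=f_*$.
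\begin{enumerate}[(i)]
\item For any $m>0$, the Wulff shape of mass $m$ is a critical point of \eqref{eq:drop} if and only if $f(\nu)=|A\nu|$ for a positive definite matrix $A$.
\item Let $E$ be a bounded connected open set with $C^2$ boundary. If $E$ and $rE$ are both critical for some $r\ne1$, then $f(\nu)=|A\nu|$ and $E$ is a Wulff shape.
\end{enumerate}
\end{theorem}

No closeness to the Euclidean norm is assumed. The theorem follows from a characterization of ellipsoids that needs no regularity. For an origin-symmetric convex body $K$ with norm $\|\cdot\|_K$, we write $v_K(x)=\int_K\|x-y\|_K^{-\alpha}\,dy$.

\begin{theorem}\label{thm:pot}
Let $n$ and $\alpha$ be as in Theorem~\ref{thm:main}, and let $K\subset\R^n$ be an origin-symmetric convex body. Then $v_K$ is constant on $\pa K$ if and only if $K$ is an ellipsoid.
\end{theorem}

For $n=3$ we prove more. If $K$ is in isotropic position and is not a ball, then $v_K$ is strictly larger at a boundary point nearest to the origin than at a farthest one. The potential is quadratic in the characteristic function of $K$, since $K$ is both the domain and the unit ball of the kernel. We bound it at these two points by expressions that are linear in the characteristic function and exact for balls. We then compare the two bounds using isotropy and Brunn's concavity theorem.

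\begin{remark}[\emph{Minimizers and equilibrium figures}]
Let $n=3$ and $\alpha=1$. Combining Theorem~\ref{thm:main} with \cite[Theorem 1.1]{CG} and a linear change of variables, the Wulff shape of mass $m$ solves \eqref{eq:drop} with $g=f_*$ if and only if $f(\nu)=|A\nu|$ and
$m\le\frac52\,(2-2^{2/3})/(2^{2/3}-1)$.

Theorem~\ref{thm:pot} also applies to Poincar\'e's equilibrium figure problem, as formulated in \cite[Remark 1.6]{CNT}. For every norm $g$ on $\R^3$, crystalline or not, the unit ball of $g$ maximizes $\V_g$ among sets of its volume if and only if it is an ellipsoid.
\end{remark}

\subsection{Class II: Two independent anisotropies}
We now allow every $n$ and $\alpha$. Let $\Sp$ be the unit sphere, let $\rho_K$ be the radial function of $K$, and put $w=g^{-\alpha}|_\Sp$. We call $g$ \emph{normalized} if $w$ has mean one and is orthogonal to the spherical harmonics of degree two. Every norm can be normalized by a linear change of variables, and this change is close to the identity when $g$ is nearly Euclidean (Section~\ref{sec:basic}).

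\begin{theorem}\label{thm:near}
Let $n\ge2$ and $\alpha\in(0,n)$. There is $\delta=\delta(n,\alpha)>0$ with the following property. Let $g$ be normalized with $\|w-1\|_\infty\le\delta$. Let $K$ be the Wulff shape of a smooth elliptic surface tension $f$, and suppose that it is critical for \eqref{eq:drop}. More generally, let $K$ be any convex body satisfying \eqref{eq:const}. Then, after a translation and a dilation of $K$,
\begin{equation}\label{eq:round}
\|\rho_K-1\|_{L^2(\Sp)}\le\frac{\eta}{\alpha}\,\|w-1\|_{L^2(\Sp)},
\qquad \eta=\frac{|n-\alpha-2|}{2n-\alpha+2}<\frac12 .
\end{equation}
Moreover, in each of the following cases $K$ is critical if and only if it is a ball:
\begin{enumerate}[(i)]
\item $g$ is Euclidean;
\item $\alpha=n-2$;
\item $g=f_*$.
\end{enumerate}
\end{theorem}

Case (i), together with Lemma~\ref{lem:crit}, is \cite[Theorem 1.1]{CNT}, and \eqref{eq:round} is a stable form of that theorem. Case (ii) says that for every nearly isotropic Newtonian kernel there is exactly one critical Wulff shape up to homothety, and that it is an ellipsoid. By case (iii), Theorem~\ref{thm:main} holds near ellipsoids for all $n$ and $\alpha$.

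Our last result holds for arbitrarily large anisotropy.

\begin{theorem}\label{thm:finite}
Let $n\ge2$, let $f$ be smooth elliptic and let $g$ be any norm. Unless $K$ and $\{g\le1\}$ are homothetic ellipsoids, there are at most finitely many $\alpha\in(0,n)$ for which $K$ is a critical point of \eqref{eq:drop}.
\end{theorem}

We expect Theorem~\ref{thm:main} to hold for all $n$ and $\alpha$, but we do not prove this; see Section~\ref{sec:open}.

The closest characterizations of ellipsoids known to us assume much more than \eqref{eq:const}. Meyer, Reisner and Schmuckenschl\"ager \cite{MRS} assume that $|K\cap(x+tK)|$ depends only on $\|x\|_K$ in the whole space. Magnanini and Marini \cite{MM} assume that $|K\cap(x+tL)|$ is constant on $\pa K$ for every $t$. Condition \eqref{eq:const} controls only one average in $t$ of the latter quantity. We deduce Theorem~\ref{thm:finite} from \cite{MM}. The expansion in spherical harmonics behind Theorem~\ref{thm:near} is in the spirit of \cite{FFMMM,ANRY}.

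\medskip
\noindent{\bf Outline of the article.}

\noindent-- Section~\ref{sec:prelim} collects basic facts and proves the two bounds on $v_K$.

\noindent-- Sections~\ref{sec:three} and \ref{sec:two} prove Theorems~\ref{thm:main} and \ref{thm:pot} in dimensions three and two.

\noindent-- Sections~\ref{sec:near} and \ref{sec:finite} prove Theorems~\ref{thm:near} and \ref{thm:finite}.

\noindent-- Section~\ref{sec:open} lists open problems, and the appendix verifies an elementary inequality.

\section{Preliminaries}\label{sec:prelim}

Throughout, $p=n-\alpha$, $B$ is the closed Euclidean unit ball, and $\fint$ is the average over $\Sp$. Standard facts on convex bodies can be found in \cite{Schneider}.

\subsection{Basic properties of the nonlocal energy}\label{sec:basic}
For a bounded set $E$, the potential $v_E^g$ is continuous. If $E$ has Lipschitz boundary, then
\begin{equation}\label{eq:var}
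\delta\V_g(E)[Y]=2\int_{\pa E}v_E^g\,Y\cdot\nu_E\,d\mathcal H^{n-1}.
\end{equation}
Condition \eqref{eq:const} is preserved when $K$ is translated or dilated. It is also preserved when $(K,g)$ is replaced by $(AK,g\circ A^{-1})$ with $A$ linear and invertible. In particular $v_K$ is constant on $\pa K$ for centered ellipsoids.

Let $K$ be convex, let $x\in\pa K$, and let $X(x,\theta)$ be the length of $K\cap(x+\R\theta)$. Polar coordinates about $x$ give
\begin{equation}\label{eq:polar}
v_K^g(x)=\frac1{2p}\int_\Sp g(\theta)^{-\alpha}X(x,\theta)^p\,d\theta .
\end{equation}
For $K=B$ we have $X(x,\theta)=2|x\cdot\theta|$. Hence
\[
v_B=\kappa|B|\quad\text{on }\Sp,\qquad \kappa:=\frac n{2p}\fint|2\theta_1|^p\,d\theta .
\]

To normalize $g$, maximize
\[
\fint g(A^{-1}\theta)^{-\alpha}\,d\theta=\fint w(\theta)|A\theta|^{-p}\,d\theta
\]
over $A\in SL(n)$. We have $\fint|A\theta|^{-n}=1$, and $|A\theta|^{-n}\to0$ in measure as $A\to\infty$. Since $p<n$, the functional tends to zero at infinity, so a maximizer $A$ exists. Stationarity says that a multiple of $g\circ A^{-1}$ is normalized. For $w=1$, H\"older's inequality shows that the maximizers are the rotations. So $A$ can be taken close to the identity when $w$ is close to $1$.

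\subsection{Critical points}
A $C^2$ set $E$ is critical for \eqref{eq:drop} if $H_E^f+2v_E^g$ is constant on $\pa E$, where $H^f_E$ is the anisotropic mean curvature. The following reduction is the argument of \cite[Section 4]{CNT}.

\begin{lemma}\label{lem:crit}
Let $f$ be smooth elliptic. The Wulff shape of any given mass is critical if and only if \eqref{eq:const} holds. If $E$ is a bounded connected open $C^2$ set, and $E$ and $rE$ are critical for some $r\neq1$, then $E$ is a Wulff shape and \eqref{eq:const} holds.
\end{lemma}

\begin{proof}
Wulff shapes have constant $H^f$, which gives the first claim. In the second, both $H_E^f+2v_E^g$ and $r^{-1}H_E^f+2r^pv_E^g$ are constant. Hence $H_E^f$ and $v_E^g$ are constant, and $\pa E$ is smooth by elliptic regularity. A closed embedded hypersurface with constant anisotropic mean curvature bounds a Wulff shape \cite{HLMG}. We apply this to the outer component of $\pa E$ and get $H_E^f>0$. There is no inner component, since $H_E^f<0$ at its point farthest from the origin.
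\end{proof}

Thus Theorem~\ref{thm:main} follows from Theorem~\ref{thm:pot}.

\subsection{Two bounds on the potential}
Define
\[
k(r,s)=\frac12\sum_\pm(1+r^2\pm2rs)^{-\alpha/2},\qquad
\Psi(r,s)=k(r,s)+\frac\alpha{2p}\Big|\frac{2s}r\Big|^p-\kappa,
\]
and put $\Phi(h)=\Psi(1,h)$. The function $k$ is a power series in $s^2$ with positive coefficients, so it is convex in $s^2$. In the next two lemmas, $K$ is an origin-symmetric convex body and $\rho=\rho_K$.

\begin{lemma}\label{lem:inner}
Let $B\subset K$ and $x\in\Sp\cap\pa K$. Then $\rho(\theta)|x\cdot\theta|\le1$ for all $\theta\in\Sp$, and
\[
v_K(x)-\kappa|K|\ \ge\ \int_\Sp\int_1^{\rho(\theta)}\Psi(r,x\cdot\theta)\,r^{n-1}\,dr\,d\theta .
\]
\end{lemma}

\begin{proof}
A hyperplane supporting $K$ at $x$ also supports $B$. Hence $|x\cdot y|\le1$ on $K$, which is the first claim. By \eqref{eq:polar} and the identity $\rho^\alpha-1=\alpha\int_1^\rho r^{-p}r^{n-1}dr$,
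\[
\int_B\frac{dy}{\|x-y\|_K^\alpha}
=\frac1{2p}\int_\Sp\rho^\alpha|2x\cdot\theta|^p\,d\theta
=\kappa|B|+\int_\Sp\int_1^{\rho}\frac\alpha{2p}\Big|\frac{2x\cdot\theta}{r}\Big|^pr^{n-1}\,dr\,d\theta .
\]
On $K\setminus B$ we use $\|x-y\|_K^{-\alpha}\ge|x-y|^{-\alpha}$. Since $K\setminus B$ is symmetric, we may replace $|x-r\theta|^{-\alpha}$ by $k(r,x\cdot\theta)$ under the integral. Adding the two contributions gives the claim.
\end{proof}

\begin{lemma}\label{lem:outer}
Let $K\subset dB$, let $z\in\pa K$ with $|z|=d$, and put $\xi=z/d^2$. Then
\[
v_K(z)-\kappa|K|\ \le\ \int_K\Phi(\xi\cdot y)\,dy\ =\ -\int_{dB\setminus K}\Phi(\xi\cdot y)\,dy .
\]
\end{lemma}

\begin{proof}
By the layer cake formula,
\[
v_K(z)=\alpha\int_0^\infty t^{-\alpha-1}|K\cap(z-tK)|\,dt .
\]
We cut the intersection by the hyperplane $\xi\cdot y=1-t^2/2$. Above the hyperplane we keep only the condition $y\in K$. Below it we keep only the condition $y=z-ty'$ with $y'\in K$. This gives
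\begin{equation}\label{eq:cut}
|K\cap(z-tK)|\le\big|\{y\in K\mid t^2>2-2\xi\cdot y\}\big|+t^n\big|\{y'\in K\mid t\le2\xi\cdot y'\}\big| .
\end{equation}
Integrating in $t$, we obtain
\[
v_K(z)\le\int_K\Big[(2-2\xi\cdot y)^{-\alpha/2}+\frac\alpha p\,(2\xi\cdot y)_+^p\Big]dy .
\]
By symmetry of $K$, this is the asserted inequality. For $K=dB$, the two spheres meet exactly on the cutting hyperplane, and \eqref{eq:cut} is an equality. Therefore $\int_{dB}\Phi(\xi\cdot y)\,dy=0$.
\end{proof}

\section{The Coulomb kernel: the Proof of Theorem~\ref{thm:pot} for $n=3$}\label{sec:three}

In this section $n=3$ and $\alpha=1$. Then $p=2$, $\kappa=1$, and
\[
\Psi(r,s)=k(r,s)+s^2/r^2-1 .
\]
In particular $\Phi$ is convex in $h^2$. We need two one-dimensional facts. The first is proved by the usual crossing argument for concave profiles; compare \cite{Fradelizi}.

\begin{lemma}\label{lem:profile}
Let $A$ be an even probability density on $[-1,1]$ with $\sqrt A$ concave, and let $q=5\int h^2A\,dh$. Then $q\ge1/2$. If $q\le0.857$, then
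\[
\int_{-1}^1\Phi A\,dh\le-0.344+0.375\,q .
\]
\end{lemma}

\begin{proof}
Let $A_\tau$ be the probability density proportional to $(1-|h|+\tau|h|)^2$. For $j=0,1,2$, the integrals $\int_0^1h^jk(1,h)\,dh$ equal $1$, $(2\sqrt2-1)/3$ and $7/15$. It follows that
\[
q_\tau:=5\int h^2A_\tau=\frac{\frac12+\frac32\tau+3\tau^2}{1+\tau+\tau^2},\qquad
-\int\Phi A_\tau=\frac{(4\sqrt2-\frac{11}2)(1-\tau)-\tau^2}{1+\tau+\tau^2}.
\]

The function $\sqrt A-\sqrt{A_0}$ is concave on $[0,1]$ and nonnegative at $1$. So $A-A_0$ changes sign at most once there, from negative to positive. Hence $q\ge q_0=1/2$.

Now let $q\le0.857$. Since $q_{0.285}>0.857$, there is $\tau\in[0,0.285]$ with $q_\tau=q$. Suppose that $A\ne A_\tau$. Then $A-A_\tau$ is orthogonal to $1$ and $h^2$, so it changes sign at least twice in $(0,1)$. By concavity of $\sqrt A-\sqrt{A_\tau}$, it is positive on an interval $(h_1,h_2)$ with $0<h_1<h_2<1$, and nonpositive on the rest of $[0,1]$. Let $L$ be the affine function of $h^2$ that agrees with $\Phi$ at $h_1$ and $h_2$. Then $(\Phi-L)(A-A_\tau)\le0$. In all cases, therefore, $\int\Phi A\le\int\Phi A_\tau$.

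Finally, since $4\sqrt2-\frac{11}2=0.156854\ldots$,
\[
(1+\tau+\tau^2)\Big(-\int\Phi A_\tau-0.344+0.375\,q_\tau\Big)\ge0.00035+0.0616\,\tau-0.219\,\tau^2 .
\]
The right-hand side is concave, and it is positive at $\tau=0$ and $\tau=0.285$.
\end{proof}

The second fact is proved in Appendix~\ref{app}. For $b\in\R$ and $\rho\ge1$, set
\begin{gather*}
\G_b(\rho,\sigma)=3\int_1^\rho\Big[r^2\Psi(r,\sqrt\sigma)-b\,r^4\big(\sigma-\tfrac13\big)\Big]dr,\\
\mu(\rho)=0.035+\frac{15}{16}\Big(\frac1{1.96}-\frac1{\rho^2}\Big)_+ .
\end{gather*}

\begin{lemma}\label{lem:elem}
Let $0\le\sigma\le\rho^{-2}$.
\begin{enumerate}[(i)]
\item If $1<\rho\le1.3$, then $\G_{0.88}(\rho,\sigma)>0$.
\item If $1\le\rho\le2$, then $\G_{0.78}(\rho,\sigma)\ge-0.001-\mu(\rho)(\rho^5-\rho^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:pot} for $n=3$]
Let $K$ be an origin-symmetric convex body that is not an ellipsoid. After a linear map, we may assume that $\int_K(e\cdot y)^2dy$ is the same for all $e\in\Sp$ and that $\min\rho=1$. Then $d:=\max\rho>1$. Choose $x,z\in\pa K$ with $|x|=1$ and $|z|=d$. Put
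\[
m_j=\fint\rho^j,\qquad I=\frac{v_K(x)-|K|}{|B|},\qquad O=\frac{|K|-v_K(z)}{|B|}.
\]
We show that $I+O>0$, that is, $v_K(x)>v_K(z)$. Note that $|K|=m_3|B|$ and that $\int_K(e\cdot y)^2dy=m_5|B|/5$ for $e\in\Sp$.

\medskip
\noindent\emph{Step 1: Constraints on the moments.}
Let $a(h)$ be the area of $K\cap\{x\cdot y=h\}$. This function is even, vanishes for $h>1$, is nonincreasing on $[0,1]$, and satisfies $a(h)\le\pi(d^2-h^2)$. For $h_0\in(0,1]$, monotonicity gives $\int_0^{h_0}(h^2-h_0^2/3)\,a\,dh\le0$. Hence
\[
m_5-\frac53h_0^2\,m_3=\frac{10}{|B|}\int_0^1\Big(h^2-\frac{h_0^2}3\Big)a\,dh
\le\frac{15}2\int_{h_0}^1\Big(h^2-\frac{h_0^2}3\Big)(d^2-h^2)\,dh .
\]
The choices $h_0^2=1$ and $h_0^2=3/5$ yield
\begin{equation}\label{eq:moments}
m_5\le\tfrac53\,m_3,\qquad m_5-m_3\le d^2-0.814 .
\end{equation}

Next, let $\xi=z/d^2$ and let $y$ be uniformly distributed in $K$. By Brunn's theorem, the density of $\xi\cdot y$ satisfies the hypotheses of Lemma~\ref{lem:profile}, with
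\begin{equation}\label{eq:q}
q=\frac{m_5}{d^2m_3}\le\frac5{3d^2}.
\end{equation}
Since $q\ge1/2$, we get $d^2\le10/3$. In particular $d<2$.

\medskip
\noindent\emph{Step 2: The nearest point.}
By isotropy, $\int_{K\setminus B}\big((x\cdot y)^2-|y|^2/3\big)dy=0$. So Lemma~\ref{lem:inner} gives, for every $b$,
\[
I\ge\fint\G_b\big(\rho(\theta),(x\cdot\theta)^2\big)\,d\theta,
\qquad\text{with }(x\cdot\theta)^2\le\rho(\theta)^{-2}.
\]
Since $\mu$ is nondecreasing, Lemma~\ref{lem:elem} implies
\begin{equation}\label{eq:I}
I>0\ \text{ if }d\le1.3,\qquad\qquad I\ge-0.001-\mu(d)(m_5-m_3)\ \text{ for all }d.
\end{equation}

\medskip
\noindent\emph{Step 3: The farthest point, for $d\le1.4$.}
We bound $\Phi$ from below by its tangent, as a function of $h^2$, at $h^2=1/4$. There the value is $\frac1{2\sqrt3}-\frac14$ and the slope is $\frac32-\frac1{6\sqrt3}$. Thus
\[
\Phi(h)\ge-c_1+5c_2h^2,\qquad c_1=0.31227,\quad c_2=0.28074 .
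\]
Lemma~\ref{lem:outer} and the isotropy of $dB\setminus K$ give
\[
O\ge\fint\omega(\rho),\qquad \omega(\rho)=c_1(\rho^3-d^3)+c_2\,\frac{d^5-\rho^5}{d^2}.
\]
On $[1,d]$, $\rho^3$ is a concave function of $\rho^5-\rho^3$. Since $c_1>c_2/d^2$, so is $\omega$. As $\omega(d)=0$, we obtain
\begin{equation}\label{eq:O}
O\ge\omega(1)\Big(1-\frac{m_5-m_3}{d^5-d^3}\Big).
\end{equation}
The last factor is nonnegative. The number $\omega(1)=c_1-c_2d^{-2}-(c_1-c_2)d^3$ vanishes at $d=1$ and is increasing in $d\in[1,1.4]$. It exceeds $0.0768$ at $d=1.3$.

\medskip
\noindent\emph{Step 4: Conclusion.}
If $d\le1.3$, then $I>0$ and $O\ge0$.

If $1.3\le d\le1.4$, then \eqref{eq:moments}, \eqref{eq:I} and \eqref{eq:O} give
\[
I+O\ge0.0768\Big(1-\frac1{d^3}-\frac{0.186}{d^5-d^3}\Big)-0.001-0.035\,(d^2-0.814).
\]
The right-hand side is concave in $d$. It exceeds $0.0007$ at $d=1.3$ and $0.002$ at $d=1.4$.

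If $d\ge1.4$, then $q<0.851$ by \eqref{eq:q}. Lemmas~\ref{lem:outer} and \ref{lem:profile} give $O\ge m_3(0.344-0.375\,q)$. Using \eqref{eq:moments}--\eqref{eq:I} and $m_3\ge1$, we find
\[
\frac{I+O}{m_3}\ge0.344-\frac{0.625}{d^2}-0.001-\frac23\mu(d)
=0.343-\frac{0.07}3-\frac{0.625}{1.96}>0.0007 .
\]
So $I+O>0$ in all cases.
\end{proof}

\section{The plane: the Proof of Theorem~\ref{thm:pot} for $n=2$}\label{sec:two}

Here $\alpha\in(0,1]$, so $p\in[1,2)$. The Riesz rearrangement inequality takes the place of Lemma~\ref{lem:outer}.

\begin{proof}[Proof of Theorem~\ref{thm:pot} for $n=2$]
Suppose that $v_K=c$ on $\pa K$, and write $g=\|\cdot\|_K$.

\medskip
\noindent\emph{Step 1: An upper bound for $c$.}
Formula \eqref{eq:var} for dilations gives $(4-\alpha)\V_g(K)=4c|K|$. Moreover,
\[
\V_g(K)=\alpha\int_0^\infty t^{-\alpha-1}\iint\chi_K(x)\chi_K(y)\chi_{tK}(x-y)\,dx\,dy\,dt .
\]
By the Riesz inequality \cite[Theorem 3.7]{LL}, this expression does not decrease when $K$ is replaced in all three places by the centered disc of the same area. For that disc, the boundary value of the potential is $\kappa|K|$. Hence
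\begin{equation}\label{eq:riesz}
c\le\kappa|K| .
\end{equation}

\medskip
\noindent\emph{Step 2: A constant.}
Let $C_p=\fint|2\theta_1|^p=\Gamma(1+p)/\Gamma(1+p/2)^2$, so that $\kappa=C_p/p$. Then
\[
\frac{\Psi(r,s)}\alpha=\frac{k(r,s)-1}\alpha+\frac{|2s/r|^p-1}{2p}+\gamma(p),
\qquad\gamma(p)=\frac{1+p/2-C_p}{p(2-p)}.
\]
The function $\gamma(p)$ is the second divided difference of $C$ at $0,p,2$. It is convex, because the fourth derivative of $C$ is positive. Now $\gamma(1)=\frac32-\frac4\pi>0.2267$ and $\gamma(\frac12)<0.2285$. Therefore $\gamma>0.22$ on $[1,2)$.

\medskip
\noindent\emph{Step 3: A lower bound for $c$.}
By John's theorem we may assume that $B\subset K\subset\sqrt2B$, and that there are points $x_i\in\Sp\cap\pa K$ and weights $\lambda_i>0$ with
\[
\sum\lambda_i=1,\qquad\sum\lambda_i(x_i\cdot\theta)^2=\tfrac12\quad\text{for all }\theta\in\Sp .
\]
Fix $\theta$ with $\rho=\rho(\theta)>1$, and put $s_i=x_i\cdot\theta$. Since $e^t\ge1+t$,
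\[
\frac{k(r,s)-1}\alpha\ge-\frac14\log\big((1+r^2)^2-4r^2s^2\big),
\]
and the right-hand side is convex in $s^2$. Also $(t^p-1)/p\ge t-1$ for $t\ge0$, and $|s_i|\ge\rho s_i^2$ by Lemma~\ref{lem:inner}. It follows that
\[
\frac1\alpha\sum_i\lambda_i\Psi(r,s_i)\ge-\frac14\log(1+r^4)+\frac12\Big(\frac\rho r-1\Big)+0.22 .
\]
By Jensen's inequality, the average of the right-hand side over $[1,\rho]$ with respect to $r\,dr$ is at least
\[
J(\rho)=-\frac14\log\frac{4+\rho^2+\rho^4}3+\frac{\rho-1}{2(\rho+1)}+0.22 .
\]
On $[1,\sqrt2]$ we have $2+4\rho^2\ge4+\rho^2+\rho^4$. Hence $J'(\rho)\le-\rho/4+(1+\rho)^{-2}\le0$, and $J(\rho)\ge J(\sqrt2)>0.004$. Lemma~\ref{lem:inner} now gives
\[
c-\kappa|K|=\sum_i\lambda_iv_K(x_i)-\kappa|K|\ge0.004\,\alpha\,|K\setminus B| .
\]
By \eqref{eq:riesz}, $K=B$.
\end{proof}

\section{Nearly isotropic kernels: the Proof of Theorem~\ref{thm:near}}\label{sec:near}

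We write $u=\sum u_k$ for the expansion in spherical harmonics and $\|\cdot\|$ for the norm of $L^2(\Sp)$. We use two classical consequences of the Funk--Hecke formula; see \cite[Section 7]{FFMMM} and \cite[Chapter 3]{Koldobsky}. First,
\begin{equation}\label{eq:dk}
\frac12\iint\frac{(u(\theta)-u(\theta'))^2}{|\theta-\theta'|^\alpha}=\sum_kd_k\|u_k\|^2,
\qquad d_{k+1}-d_k=d_1\prod_{i=0}^{k-1}\frac{2i+\alpha}{2i+2n-\alpha},
\end{equation}
with $d_0=0<d_1$. Second, by \eqref{eq:polar}, the function $a=v_B^g|_\Sp$ is given by
\begin{equation}\label{eq:lk}
a=\sum_{k\text{ even}}\lambda_kw_k,\qquad\lambda_0=\frac{d_1}p,\qquad\lambda_{k+2}=\frac{p-k}{p+n+k}\,\lambda_k .
\end{equation}
In particular, $|\lambda_k|\le|\lambda_4|=\eta\,(d_2-d_1)/\alpha$ for even $k\ge4$.

\begin{proof}[Proof of Theorem~\ref{thm:near}]
Let $g_j$ be normalized norms that converge uniformly on $\Sp$ to the Euclidean norm. Let $K_j$ be convex bodies that satisfy \eqref{eq:const} for $g_j$. It suffices to prove \eqref{eq:round} along a subsequence, and we pass to subsequences freely. By convexity, $\nabla g_j(z)\to z/|z|$ uniformly on the points of differentiability.

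\medskip
\noindent\emph{Step 1: The bodies do not degenerate.}
We translate, dilate and rotate so that the John ellipsoid of $K_j$ is centered, with semi-axes $a_{j,1}\ge\dots\ge a_{j,n}=1$ along the coordinate axes. We rotate $g_j$ accordingly. Put
\[
\Gamma_j(z)=\frac{|K_j\cap(K_j+z)|}{|K_j|},\qquad N_j=\int\frac{\Gamma_j(z)}{|z|^\alpha}\,dz,\qquad d\nu_j=\frac{\Gamma_j(z)}{N_j|z|^\alpha}\,dz .
\]
Let $M$ be a traceless matrix. By \eqref{eq:var} and \eqref{eq:const}, the function
\[
t\mapsto\V_{g_j}(e^{tM}K_j)=|K_j|\int g_j(e^{tM}z)^{-\alpha}\,\Gamma_j(z)\,dz
\]
is stationary at $t=0$. Differentiating under the integral gives
\begin{equation}\label{eq:stress}
\int\frac{Mz\cdot z}{|z|^2}\,d\nu_j\to0 .
\end{equation}

Suppose that the first $l\ge1$ semi-axes tend to infinity and the others stay bounded. Write $z=(z',z'')\in\R^l\times\R^{n-l}$. By \eqref{eq:stress}, $\int|z'|^2|z|^{-2}d\nu_j\to l/n$.

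The derivative $|\pa_i\Gamma_j|$ is bounded by the measure of the projection of $K_j$ onto $e_i^\perp$, divided by $|K_j|$. This ratio is at most $n/(2a_{j,i})$. Hence $\Gamma_j$ converges locally uniformly to a function $\Gamma(z'')$ with $\Gamma(0)=1$. All $\Gamma_j$ are supported in a fixed set $\{|z''|\le C\}$. So on the part of $\nu_j$ that escapes to infinity, $|z'|^2/|z|^2$ tends to $1$.

If $N_j\to\infty$, all the mass escapes and the limit is $1$. Otherwise $N_j\to N<\infty$, and $N_\infty=\int|z|^{-\alpha}\Gamma\,dz$ satisfies $0<N_\infty\le N$. Differentiating $N_\infty$ under dilations of $z'$ gives $\int|z'|^2|z|^{-\alpha-2}\Gamma\,dz=lN_\infty/\alpha$. So the limit is a convex combination of $1$ and $l/\alpha$. In both cases it exceeds $l/n$, a contradiction.

\medskip
\noindent\emph{Step 2: The limit is a ball.}
By Step 1, $K_j$ converges to a convex body $K$, and the potentials converge uniformly. Hence the isotropic potential $v$ of $K$ is constant on $\pa K$. We recall the Steiner symmetrization argument of \cite{GPSY}, which is short for convex sets.

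Write $K=\{(x',x_n)\mid x'\in D,\ |x_n-m(x')|\le\ell(x')\}$. For distinct interior points $x',y'$ of $D$, let $F_{x',y'}$ be the convolution of $\tau\mapsto(|x'-y'|^2+\tau^2)^{-\alpha/2}$ with the characteristic functions of $[-\ell(x'),\ell(x')]$ and $[-\ell(y'),\ell(y')]$. Then $F_{x',y'}=F_{y',x'}$ is even, and $F'_{x',y'}(\tau)<0$ for $\tau>0$. Moreover,
\[
0=v(x',m(x')+\ell(x'))-v(x',m(x')-\ell(x'))=\int_DF'_{x',y'}\big(m(x')-m(y')\big)\,dy' .
\]
The integral of $|F'|$ over $y'$ is at most $2\sup v$. We multiply by $m(x')$, integrate and symmetrize, and find that $m$ is constant. So $K$ has a hyperplane of symmetry orthogonal to every direction, and is a ball.

\medskip
\noindent\emph{Step 3: An energy identity.}
We drop the index $j$. Translate and dilate $K$ so that its barycenter is $0$ and $\rho=1+u$ with $\fint u=0$. By Step 2 and convexity, $u\to0$ in the Lipschitz norm. The barycenter condition $\int\rho^{n+1}\theta\,d\theta=0$ gives $\|u_1\|=o(\|u\|)$.

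Write $\rho,u$ for the values at $\theta$ and $\rho',u'$ for those at $\theta'$. Comparing $K$ with the ball of radius $\rho(\theta)$, we get
\begin{equation}\label{eq:split}
v_K^g(\rho\theta)=\rho^pa(\theta)-\int_\Sp(u-u')\,T(\theta,\theta')\,d\theta',
\qquad T(\theta,\theta')=\int_0^1\frac{r_t^{n-1}}{g(z_t)^\alpha}\,dt ,
\end{equation}
where $r_t=\rho+t(\rho'-\rho)$ and
\[
z_t=\rho\theta-r_t\theta'=\rho(\theta-\theta')+t(u-u')\theta' .
\]
It follows that $T=(1+o(1))|\theta-\theta'|^{-\alpha}$ uniformly. Let $z_t'$ be obtained from $z_t$ by exchanging $\theta$ and $\theta'$. Then $z_t+z_t'=(1-t)(u-u')(\theta-\theta')$. Since $g$ is even and uniformly Lipschitz,
\[
|T(\theta,\theta')-T(\theta',\theta)|\le C|u-u'|\,|\theta-\theta'|^{-\alpha}.
\]
Symmetrizing and using \eqref{eq:dk}, we obtain
\begin{align*}
\iint u(u-u')T(\theta,\theta')
&=\frac12\iint(u-u')^2\,T(\theta,\theta')+\frac12\iint u'(u-u')\big(T(\theta,\theta')-T(\theta',\theta)\big)\\
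&=(1+o(1))\sum_kd_k\|u_k\|^2 .
\end{align*}
On the other hand, $a\to\lambda_0$ uniformly, $w_0=1$ and $w_2=0$. So \eqref{eq:lk} gives
\[
\int u\rho^pa=\int u(a-\lambda_0)+\int u(\rho^p-1)a
=\sum_{k\ge4}\lambda_k\int u_kw_k+(d_1+o(1))\|u\|^2 .
\]
The left-hand side of \eqref{eq:split} is constant and $u$ has mean zero. Hence the last two displayed quantities are equal.

\medskip
\noindent\emph{Step 4: Conclusion.}
Let $\mathcal D=\sum_{k\ge2}(d_k-d_1)\|u_k\|^2$. Since $d_k$ is strictly increasing, $\mathcal D\ge(1-o(1))(d_2-d_1)\|u\|^2$. Step 3 and the Cauchy--Schwarz inequality give
\[
(1-o(1))\,\mathcal D\le|\lambda_4|\,\|w-1\|\Big(\frac{\mathcal D}{d_4-d_1}\Big)^{1/2}.
\]
Therefore
\[
\|u\|\le(1+o(1))\Big(\frac{d_2-d_1}{d_4-d_1}\Big)^{1/2}\frac\eta\alpha\,\|w-1\| .
\]
As $d_4>d_2$, this proves \eqref{eq:round} for large $j$.

In cases (i) and (ii), the right-hand side of \eqref{eq:round} vanishes. Conversely, $a$ is then constant by \eqref{eq:lk}, so balls are critical. In case (iii), $K$ is centered and $w=(1+u)^\alpha/\fint(1+u)^\alpha$. For small $\delta$ this gives $\|w-1\|\le2\alpha\|u\|$. Then \eqref{eq:round} yields $\|u\|\le2\eta\|u\|$, so $u=0$. The converse is clear.
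\end{proof}

\section{Arbitrary kernels: the Proof of Theorem~\ref{thm:finite}}\label{sec:finite}

We use the following result of Magnanini and Marini \cite[Theorem 1.1]{MM}. Let $K$ and $L$ be convex bodies, with $L$ containing the origin. If $|K\cap(x+tL)|$ is constant for $x\in\pa K$ for each $t>0$, then $K$ and $L$ are homothetic ellipsoids.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $L=\{g\le1\}$. For $x\in\pa K$ put $Y_x(\theta)=g(\theta)X(x,\theta)$ and
\[
F_x(p)=\int_\Sp Y_x(\theta)^p\,g(\theta)^{-n}\,d\theta .
\]
By \eqref{eq:polar}, $F_x(n-\alpha)=2(n-\alpha)\,v_K^g(x)$. Since $K$ has an interior tangent ball at $x$, we have $c\,|\theta\cdot\nu_K(x)|\le Y_x(\theta)\le C$. So $F_x$ is holomorphic in $\{\operatorname{Re}p>-1\}$.

Suppose that $K$ is critical for infinitely many $\alpha\in(0,n)$. The corresponding values of $p$ accumulate in $[0,n]$. By the identity theorem, $F_x$ does not depend on $x$. Thus the bounded functions $Y_x$ all have the same moments with respect to $g^{-n}d\theta$, and hence the same distribution. Consequently
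\[
|K\cap(x+tL)|=\frac1{2n}\int_\Sp\min\{Y_x(\theta),t\}^n\,g(\theta)^{-n}\,d\theta
\]
does not depend on $x\in\pa K$, and the quoted theorem applies.
\end{proof}

\section{Open Problems}\label{sec:open}

The natural complete statement is that Theorem~\ref{thm:pot} holds for all $n\ge2$ and $\alpha\in(0,n)$. It remains open for $n=2$ with $\alpha>1$, for $n=3$ with $\alpha\ne1$, and for $n\ge4$. By Theorem~\ref{thm:near}, counterexamples for a given $n$ and $\alpha$ cannot accumulate at an ellipsoid. By Theorem~\ref{thm:finite}, a smooth, uniformly convex body can be a counterexample for only finitely many exponents. We have also not treated $g=f_*$ when $f$ is not even.

Theorem~\ref{thm:near}(ii) raises a second question. If $\alpha=n-2$ and $g$ is an arbitrary norm, must every convex body satisfying \eqref{eq:const} be an ellipsoid?

\appendix

\section{Proof of Lemma~\ref{lem:elem}}\label{app}

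\noindent\emph{Step 1: A polynomial lower bound.}
The binomial series gives $r^2k(r,\sqrt\sigma)=\sum_{j\ge0}e_j(r)\sigma^j$, where
\[
e_j(r)=\binom{4j}{2j}\frac{r^{2j+2}}{4^j(1+r^2)^{2j+1/2}} .
\]
For $j\ge1$, $e_j$ increases up to $r^2=(2j+2)/(2j-1)$ and decreases afterwards. The second derivatives of $e_0$, $e_1$, $e_2$ have the signs of
\[
2-r^2,\qquad12-21r^2+2r^4,\qquad30-57r^2+12r^4 .
\]
So $e_1$ and $e_2$ are concave on $[1,1.4]$, and $e_0'\ge\min\{e_0'(1),e_0'(2)\}>1.06$ on $[1,2]$. The following values are rounded down.
\[
\begin{array}{c|ccccc}
 &e_0&e_1&e_2&e_3&e_4\\\hline
r=1&0.707&0.265&0.193&0.159&0.138\\
r=1.4&1.139&0.382&0.249&0.184&0.143
\end{array}
\]
Hence $e_0\ge0.707+1.06(r-1)$ on $[1,2]$, and $e_1\ge0.38$ on $[1.4,2]$. On $[1,1.4]$,
\[
e_1\ge0.265+0.29(r-1),\quad e_2\ge0.193+0.14(r-1),\quad e_3\ge0.159,\quad e_4\ge0.138 .
\]
Let $\rho=1+t$ with $0<t\le0.4$. Let $\chi(t)=1+2t+2t^2+t^3+t^4/5$ be the average of $r^4$ over $[1,\rho]$. Dropping the terms with $j\ge5$ and integrating, we get
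\[
\frac{\G_b(\rho,\sigma)}{3t}\ge\varphi_b(t)+\psi_b(t)\,\sigma+Q(t,\sigma),
\]
where
\begin{gather*}
\varphi_b(t)=-0.293-0.47t-\tfrac13t^2+\tfrac b3\chi(t),\qquad
\psi_b(t)=1.265+0.145t-b\,\chi(t),\\
Q(t,\sigma)=(0.193+0.07t)\sigma^2+0.159\,\sigma^3+0.138\,\sigma^4 .
\end{gather*}

\medskip
\noindent\emph{Step 2: The range $\rho\le1.4$.}
For (i), take $b=0.88$, $t_1=0.19$, $t_2=0.3$, and
\[
\varphi=\varphi_b=\tfrac1{3000}\big(1+350t+760t^2+880t^3+176t^4\big).
\]
For (ii), take $b=0.78$, $t_1=0.25$, $t_2=0.4$, and
\[
\varphi=\varphi_b+0.035\,\frac{\rho^5-\rho^3}{3t}=\tfrac1{3000}\big(-29+395t+875t^2+955t^3+191t^4\big).
\]
We must bound $H=\varphi+\psi_b\sigma+Q$ from below. In both cases $\varphi$ is convex, $\psi_b$ is concave and decreasing, and $\psi_b(t_1)>0$.

For $t\le t_1$ we have $H\ge\varphi$. In case (i) this is positive. In case (ii),
\[
3tH\ge3t(-0.01+0.13t)>-0.001 .
\]

For $t_1\le t\le t_2$, replace $\varphi$ by its tangent line at $t_2$. The resulting lower bound for $H$ is concave in $t$, so it suffices to check that it is positive at $t_1$ and $t_2$. At $t_1$, the tangent line exceeds $0.027$ in case (i) and $0.031$ in case (ii), and the other terms are nonnegative. At $t_2$, the lower bound is at least
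\begin{align*}
&0.0665-0.2831\,\sigma+0.214\,\sigma^2+0.159\,\sigma^3+0.138\,\sigma^4&&\text{in case (i),}\\
&0.1116-0.3846\,\sigma+0.221\,\sigma^2+0.159\,\sigma^3+0.138\,\sigma^4&&\text{in case (ii).}
\end{align*}
Both quartics are convex on $[0,1]$. At $\sigma=0.4$, the first has value above $0.0012$ and slope below $0.0003$ in modulus. At $\sigma=0.48$, the second has value above $0.0028$ and slope below $0.0016$ in modulus. So both are positive on $[0,1]$. This proves (i), and (ii) for $\rho\le1.4$.

\medskip
\noindent\emph{Step 3: The range $1.4\le\rho\le2$.}
For $r\in[1.4,\rho]$ we have $\sigma\le r^{-2}$ and $1.38-0.78r^4<0$. Keeping only $e_0$ and $e_1$, we find
\begin{align*}
\pa_r\G_{0.78}(r,\sigma)&\ge3\big[0.707+1.06(r-1)-1.78r^2+1.38r^{-2}+0.26r^4\big]\\
&\ge-1.97-6.3\,(r-1.4).
\end{align*}
The second inequality holds because the bracket is convex and so lies above its tangent at $r=1.4$. On $[1.4,2]$, the function $R(r)=\mu(r)(r^5-r^3)$ satisfies $R'(1.4)>2.26$ and $R''>15$. Hence $\G_{0.78}(r,\sigma)+R(r)$ is increasing on $[1.4,\rho]$, and (ii) follows from its validity at $1.4$. \qed

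\end{document}
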